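\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{case}{Case}

\begin{document}

\title{\bf\Large All families of forbidden subgraphs for Hamiltonicity of 2-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bedrossian determined the pairs of forbidden induced subgraphs that force a 2-connected graph to be Hamiltonian. We solve the same problem for arbitrary families, finite or infinite. We prove that every 2-connected non-Hamiltonian graph has an induced subgraph of one of four explicit types: a theta, a pyramid, a gear or a prism. Each graph of these types is itself 2-connected and non-Hamiltonian. Hence forbidding a family $\mathcal H$ forces Hamiltonicity if and only if every such graph has an induced subgraph in $\mathcal H$. Descriptions of this kind were known for claw-free, split, triangle-free and wheel-free graphs.
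\end{abstract}

\section{Introduction}

Graphs are finite and simple unless stated otherwise, and undefined terms follow \cite{BM}.

Let $G$ be a graph and $v$ a vertex of $G$. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. The subgraph induced by $X\subseteq V(G)$ is $G[X]$. For a family $\mathcal H$ of graphs, $G$ is \emph{$\mathcal H$-free} if no induced subgraph of $G$ is isomorphic to a member of $\mathcal H$. The \emph{claw} is $K_{1,3}$. The graph $N_{i,j,k}$ is obtained from a triangle by attaching disjoint paths of lengths $i,j,k$ to its three vertices, and $N_{1,1,1}$ is the \emph{net}.

For Hamilton paths, one theorem accounts for all forbidden subgraph conditions.

\begin{theorem}[Duffus, Gould and Jacobson \cite{DGJ}]\label{thDGJ}
Every connected graph without a Hamilton path has an induced claw or an induced net.
\end{theorem}

The claw and the net are connected and have no Hamilton path. So all connected $\mathcal H$-free graphs have Hamilton paths exactly when neither of these two graphs is $\mathcal H$-free.

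For Hamilton cycles, the basic result concerns families of size two.

\begin{theorem}[Bedrossian \cite{Bed}]\label{thBed}
Let $R$ and $S$ be connected graphs, neither an induced subgraph of $P_3$. All 2-connected $\{R,S\}$-free graphs are Hamiltonian if and only if one of $R,S$ is the claw and the other is an induced subgraph of $P_6$, $N_{1,1,1}$ or $N_{2,1,0}$.
\end{theorem}

Faudree and Gould \cite{FG} found the pairs for graphs of order at least 10, and Brousek \cite{Br2} found the triples that contain the claw. Li, Ryj\'a\v{c}ek, Wang and Zhang \cite{LRWZ} and Ning and Zhang \cite{NZ} extended Theorem~\ref{thBed} to pairs of Ore-type and Fan-type heavy subgraphs. Behind these results lies the following question.

\begin{problem}\label{pr1}
For which families $\mathcal H$ is every 2-connected $\mathcal H$-free graph Hamiltonian?
\end{problem}

An \emph{HC-obstruction} is a 2-connected non-Hamiltonian graph all of whose proper 2-connected induced subgraphs are Hamiltonian. To answer Problem~\ref{pr1} one has to know what these graphs look like. Brousek \cite{Br1} determined the claw-free ones. Cheriyan, Hajebi, Qu and Spirkl \cite{CHQS} determined those that are split and those that are triangle-free. Ding and Marshall \cite{DM} solved the analogous problem for induced minors. The result closest to ours concerns graphs with no induced \emph{wheel}, that is, no chordless cycle together with a vertex having at least three neighbors on it.

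To state it, we call a vertex of degree 2 an \emph{ear}, and a vertex of larger degree a \emph{branch vertex}. An edge is \emph{forced} if one of its ends is an ear, and a path is forced if all its edges are. A Hamilton cycle contains every forced edge. A graph is \emph{basic} if it is of one of the following four types.

\begin{itemize}
\item A \emph{theta} consists of two vertices $a,b$, three internally disjoint $(a,b)$-paths of length at least 2, and possibly the edge $ab$.
\item A \emph{pyramid} consists of a vertex $a$, a triangle $b_1b_2b_3$, three $(a,b_i)$-paths of length at least 2 which pairwise share only $a$, and any subset of the edges $ab_1,ab_2,ab_3$.
\item A \emph{gear} consists of a cycle $Z$, a vertex $h\notin V(Z)$ (the \emph{hub}) joined to at least three vertices of $Z$, no two of them consecutive, and any set of chords of $Z$ having both ends in $N(h)$.
\item A \emph{prism} consists of two triangles $a_1a_2a_3$ and $b_1b_2b_3$, three disjoint $(a_i,b_i)$-paths $Q_i$, and any further edges, subject to two conditions: each $Q_i$ is forced, and $a_i$ is not adjacent to $b_j$ for $i\ne j$.
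\end{itemize}

\begin{theorem}[Chaniotis, Qu and Spirkl \cite{CQS}]\label{thCQS}
Every HC-obstruction with no induced wheel is a theta, a pyramid, or a prism whose further edges all have the form $a_ib_i$.
\end{theorem}

Our main result puts no restriction on the graph. It is the counterpart of Theorem~\ref{thDGJ} for Hamilton cycles.

\begin{theorem}\label{thmain}
Every 2-connected non-Hamiltonian graph has an induced theta, pyramid, gear or prism.
\end{theorem}

Basic graphs are 2-connected and non-Hamiltonian (Lemma~\ref{lebasic}). Thus we obtain the answer to Problem~\ref{pr1}.

\begin{corollary}\label{co1}
Let $\mathcal H$ be any family of graphs. Every 2-connected $\mathcal H$-free graph is Hamiltonian if and only if no basic graph is $\mathcal H$-free.
\end{corollary}

By Theorem~\ref{thmain}, every HC-obstruction is basic. The converse fails, since one basic graph may contain another. The next theorem cuts down the prisms and gears that have to be considered. In a gear, an \emph{interval} is a set of neighbors of the hub that are consecutive in the cyclic order of $N(h)$ along $Z$. It is \emph{full} if it is a clique.

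\begin{theorem}\label{threfine}
Let $G$ be an HC-obstruction.
\begin{itemize}
\item[$(i)$] If $G$ is a prism, then each $Q_i$ has at most nine internal branch vertices.
\item[$(ii)$] If $G$ is a gear, then either every chord of $Z$ lies within a full interval, or $N(h)$ is partitioned into two full intervals and every chord between them joins an end of one to an end of the other.
\end{itemize}
\end{theorem}

In particular, apart from gears, all HC-obstructions are subdivisions of finitely many graphs.

Section 2 collects five lemmas. Theorems~\ref{thmain} and~\ref{threfine} are proved in Sections 3 and 4, without using any of the results quoted above. Section 5 contains an example and an open problem.

\section{Preliminaries}

We often identify an induced subgraph with its vertex set. A vertex is \emph{complete} to a set if it is adjacent to all its members. A \emph{2-cut} is a set of two vertices whose deletion disconnects the graph. The subpath of a path $Q$ between $u$ and $v$ is $Q[u,v]$.

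For $y\in V(G)$, let $G_y$ be the graph obtained from $G-y$ by deleting all edges with both ends in $N(y)$. If $G$ is not Hamiltonian, then every Hamilton cycle of $G-y$ lies in $G_y$, since otherwise $y$ could be inserted into it.

\begin{lemma}\label{lebasic}
Every basic graph is 2-connected and non-Hamiltonian.
\end{lemma}

\begin{proof}
The first assertion is clear. In a theta or a pyramid, $a$ is adjacent to three ears. In a gear, all edges of $Z$ are forced and $Z$ misses the hub. A Hamilton cycle of a prism would consist of $Q_1,Q_2,Q_3$ and a perfect matching of their six ends. This matching contains an edge $a_ib_j$. Then $i=j$, and the edge closes $Q_i$ into a shorter cycle, a contradiction.
\end{proof}

The next lemma rests on the well-known description of a minimal connected graph containing three given vertices.

\begin{lemma}\label{leleaves}
Let $a\in V(G)$ and $X\subseteq V(G)\setminus\{a\}$. If $G[X]$ is connected and three neighbors of $a$ have degree 1 in $G[X]$, then $G$ has an induced theta or pyramid.
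\end{lemma}

\begin{proof}
Choose $X$ minimal, and let $p_1,p_2,p_3$ be three such neighbors. In $G[X]$, take a shortest $(p_1,p_2)$-path $Q$, and a shortest path $R$ from $p_3$ to a vertex $r$ having a neighbor on $Q$. Note that $r$ is adjacent to neither $p_1$ nor $p_2$. Delete the vertices of $Q$ strictly between the first and the last neighbor of $r$. The remaining vertices of $Q\cup R$ induce three paths of positive length, ending in $p_1,p_2,p_3$ and starting at a common vertex or at the three vertices of a triangle. By minimality this graph is $G[X]$, and $a$ is adjacent to no internal vertex of the three paths. Hence $G[X\cup\{a\}]$ is a theta or a pyramid.
\end{proof}

\begin{lemma}\label{legear}
Suppose that $G_y$ has either $(i)$ an induced cycle containing at least two neighbors of $y$, or $(ii)$ a cycle meeting two components of $G-N[y]$. Then $G$ has an induced theta or an induced gear with hub $y$.
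\end{lemma}

\begin{proof}
In $(i)$, the cycle and $y$ induce a theta if $y$ has exactly two neighbors on the cycle, and a gear otherwise.

In $(ii)$, let $C$ be a shortest such cycle. It contains at least two neighbors of $y$. A chord of $C$ in $G_y$ would have an end in some component of $G-N[y]$. Together with an arc of $C$ that meets another component, it would give a shorter such cycle. So $C$ satisfies $(i)$.
\end{proof}

\begin{lemma}\label{letwo}
Let $G$ be 2-connected, let $x$ be adjacent to two ears $z_1,z_2$, and let $y$ be a third neighbor of $x$, adjacent to neither $z_1$ nor $z_2$. If $G_y-x$ has a $(z_1,z_2)$-path, then $G$ has an induced theta, pyramid, or gear with hub $y$.
\end{lemma}

\begin{proof}
Let $Q$ be a shortest such path. If $y$ has no neighbor on $Q$, join $y$ to $Q$ by a shortest path $R$ in $G-x$. Then $y,z_1,z_2$ have degree 1 in $G[V(Q\cup R)]$, and Lemma~\ref{leleaves} applies.

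Otherwise let $t\in V(Q)\cap N(y)$. In $G_y$, the vertex $x$ is adjacent to $z_1$ and $z_2$ but not to $t$. Take the neighbors of $x$ in $G_y$ that are nearest to $t$ on the two sides of $t$ along $Q$. The subpath between them forms with $x$ an induced cycle of $G_y$ containing $x$ and $t$. Now Lemma~\ref{legear} applies.
\end{proof}

The following argument is taken from \cite{CQS}.

\begin{lemma}\label{lecut}
Let $G$ be an HC-obstruction other than a theta, and let $\{u,v\}$ be a 2-cut. Then $G-\{u,v\}$ has exactly two components, and one of them consists of ears of $G$.
\end{lemma}

\begin{proof}
For each component $D_i$, let $R_i$ be a shortest $(u,v)$-path with nonempty interior in $D_i$. Three such paths would induce a theta, so there are two components. Suppose that each contains a branch vertex. Then $G[D_1\cup V(R_2)]$ and $G[D_2\cup V(R_1)]$ are proper 2-connected subgraphs. Their Hamilton cycles contain $R_2$ and $R_1$, respectively. The remaining parts of the two cycles form a Hamilton cycle of $G$, a contradiction.
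\end{proof}

\section{Proof of Theorem \ref{thmain}}

Let $G$ be a counterexample with as few vertices as possible and, subject to this, as few edges as possible. Then $G$ is an HC-obstruction with at least five vertices. As $G$ has no induced basic graph, any application of Lemma~\ref{leleaves}, \ref{legear} or~\ref{letwo} to $G$ gives a contradiction.

\begin{claim}\label{clcut}
No two ears are adjacent. Every 2-cut is the neighborhood of an ear $z$, and deleting it leaves exactly two components, one of which is $\{z\}$.
\end{claim}

\begin{proof}
Contracting an edge between two ears gives a smaller 2-connected non-Hamiltonian graph. This graph has an induced basic graph, which must contain the new vertex as an ear. Subdividing a forced edge of a basic graph gives a basic graph, so $G$ contains one too, a contradiction. The second assertion now follows from Lemma~\ref{lecut}.
\end{proof}

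\begin{claim}\label{clone}
Every vertex is adjacent to at most one ear.
\end{claim}

\begin{proof}
No vertex $x$ is adjacent to three ears, by Lemma~\ref{leleaves} with $X=V(G)\setminus\{x\}$. Suppose that $x$ is adjacent to two ears $z_1,z_2$, and let $c_i$ be the other neighbor of $z_i$. By Claim~\ref{clcut}, we have $c_1\neq c_2$, and $Y=N(x)\setminus\{z_1,z_2\}$ is nonempty. Let $G'$ be obtained by deleting the edges from $x$ to $Y$.

The only 2-cuts of $G$ containing $x$ are the sets $\{x,c_i\}$, and $z_1,z_2$ lie in the two different components of $G-\{x,c_i\}$. Hence $G'$ is 2-connected. By the choice of $G$, the graph $G'$ has an induced basic graph $B$, and $B$ must contain $x,z_1,z_2$. A Hamilton cycle of $G[V(B)]$ would contain $z_1xz_2$ and so would lie in $B$. Thus $G[V(B)]$ is 2-connected and non-Hamiltonian. It follows that $V(B)=V(G)$, that is, $G'$ is basic.

Suppose first that some $y\in Y$ has degree 3 in $G$. If $y=c_1$ and $c$ is its third neighbor, then $\{x,c\}$ separates $\{z_1,c_1\}$ from $z_2$. By Claim~\ref{clcut}, $xz_1c_1cz_2x$ is then a Hamilton cycle. So $y\ne c_1$, and likewise $y\neq c_2$. By Lemma~\ref{letwo}, it suffices to find a $(z_1,z_2)$-path in $G_y-x$. If $G-y$ is 2-connected, its Hamilton cycle provides one. Otherwise $N(y)=\{x,u,v\}$, where $u$ is an ear. Here $uv\notin E(G)$, since otherwise $v$ would be a cut vertex of $G'$. Hence $G_y-x=G-\{x,y\}$, which is connected.

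So all vertices of $Y$ are branch vertices of $G'$. Then every ear of $G'$ other than $x$ is an ear of $G$, and every forced edge of $G'$ is forced in $G$. If $G'$ is a theta or a pyramid, then some vertex of $G$ is adjacent to three ears. If $G'$ is a prism, then so is $G$. Hence $G'$ is a gear, with cycle $Z$ and hub $h$, say. If $h\in Y$, then $G$ is a gear. Otherwise $G_h$ consists of $Z$ and the chords from $x$ to $Y\subseteq N(h)$. These chords divide $Z$ into induced cycles of $G_h$, and one of them contains two neighbors of $h$. This contradicts Lemma~\ref{legear}.
\end{proof}

We call a branch vertex $y$ \emph{paired} if it is adjacent to an ear, and \emph{single} otherwise. If $y$ is paired, we denote this ear by $z_y$ and its other neighbor by $y'$. We call $y'$ the \emph{mate} of $y$, and $\{y,y'\}$ a \emph{pair}. Mates may or may not be adjacent. By Claim~\ref{clone}, distinct pairs are disjoint. Put
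\[
L(y)=\begin{cases}N(y)\setminus\{z_y,y'\} & \text{if $y$ is paired,}\\ N(y)&\text{if $y$ is single.}\end{cases}
\]
Then $L(y)$ consists of branch vertices, and $u\in L(y)$ if and only if $y\in L(u)$.

\begin{claim}\label{clsingle}
If $y$ is single, then $G_y$ is Hamiltonian, $G-N[y]$ is connected, and every neighbor of $y$ has at least two neighbors in $G-N[y]$.
\end{claim}

\begin{proof}
By Claim~\ref{clcut}, $G-y$ is 2-connected. It therefore has a Hamilton cycle, which lies in $G_y$. This gives the first and third assertions, and Lemma~\ref{legear}$(ii)$ gives the second.
\end{proof}

We now distinguish two cases.

\begin{case}
$G$ has an ear.
\end{case}

\begin{claim}\label{clprivate}
If $y$ is paired, then $G-\{y',z_y\}$ has a Hamilton cycle, and both neighbors of $y$ on it belong to $L(y)\setminus L(y')$.
\end{claim}

\begin{proof}
The only 2-cut containing $y'$ is $\{y,y'\}$. So $G-\{y',z_y\}$ is 2-connected by Claim~\ref{clcut}, and has a Hamilton cycle. If a neighbor $p$ of $y$ on this cycle were adjacent to $y'$, we could replace $yp$ by $yz_yy'p$.
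\end{proof}

The next claim is the main step of this case. It takes the place of Claim~\ref{clsingle} for paired vertices.

\begin{claim}\label{clstar}
Let $y$ be paired.
\begin{itemize}
\item[$(i)$] All branch vertices of $G$ in $G-y-L(y)$ lie in one component of this graph.
\item[$(ii)$] If $y$ is complete to a pair $\{a,a'\}$, then $L(a)\subseteq N[y]$ or $L(a')\subseteq N[y]$.
\end{itemize}
\end{claim}

\begin{proof}
Write $z=z_y$ and $L=L(y)$. Let $M$ be the component of $G-y-L$ containing $z$ and $y'$. The graph $M-z$ is connected and contains at most one neighbor of $y$, so it is a subgraph of $G_y$.

$(i)$ Suppose that another component $P$ contains a branch vertex. Let $U$ be the vertex set of the component of $G_y-M$ containing $P$. Every vertex of $U\setminus L$ has all its neighbors in $U$.

Call a vertex of $U$ \emph{special} if an edge of $G_y$ joins it to $M$. Special vertices belong to $L$, and there is at most one. Indeed, two special vertices would be joined in $G_y$ by a path in $U$ and by a path through $M-z$. These form a cycle meeting two components of $G-N[y]$, contrary to Lemma~\ref{legear}.

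Let $D$ be the component of $G-y-U$ containing $M$, and put $W=V(G)\setminus(D\cup\{y\})$. Then $U\subseteq W$, and $G[W]$ is connected because $G-y$ is. By the definition of $U$,
\begin{equation}\label{eqedges}
\begin{minipage}{0.85\textwidth}
if $d\in D$ is adjacent to $w\in W$, then $w\in U\cap L$, and either $w$ is special or $d\in N(y)$.
\end{minipage}
\end{equation}
For $c\in W$, every vertex of $W\setminus\{c\}$ has a path to $y$ in $G-c$. By \eqref{eqedges}, this path first leaves $W$ from a neighbor of $y$. Hence $G[W\cup\{y\}]$ is 2-connected.

\smallskip
\emph{A Hamilton path of $G[W]$.}
If there is a special vertex, let $R$ be a shortest path in $G_y$ from $y'$ to it, with all other vertices in $M$. Otherwise let $R$ be a shortest path in $G-y$ from $y'$ to $U$. The graph
\[
G_1=G[W\cup\{y,z\}\cup V(R)]
\]
is 2-connected. By Claim~\ref{clprivate}, $L(y')\setminus L$ has at least two vertices. They lie in $D\setminus\{z\}$ by \eqref{eqedges}, and at most one of them is on $R$. So $G_1\neq G$, and $G_1$ has a Hamilton cycle $C_1$.

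If there is a special vertex, then the path $yzy'$ followed by $R$ is forced in $G_1$. If there is none, then the only vertices of $G_1-W$ with neighbors in $W$ are $y$ and the last vertex $r$ of $R$ in $D$. Since $yz$ is forced, $C_1$ then has exactly one edge from $y$ to $W$ and exactly one from $r$ to $W$.

In both cases $C_1$ contains a Hamilton path $H$ of $G[W]$ from a vertex $a$ to a vertex $s\in N(y)$. Here $a\in U\cap L$ has a neighbor in $D$, and $a$ is the special vertex if there is one.

\smallskip
\emph{Completing $H$ to a Hamilton cycle.}
By \eqref{eqedges}, every vertex of $D$ with a neighbor outside $D$ is adjacent to $y$ or $a$. Moreover, $D$ is connected, both $y$ and $a$ have neighbors in $D$, and $ya\in E(G)$. As $G$ is 2-connected, so is $G[D\cup\{y,a\}]$.

Suppose that $W\neq U$. Choose $w\in W\setminus U$ with a neighbor in $U$. No edge from $w$ to $U$ belongs to $G_y$, so $w$ and its neighbors in $U$ lie in $L$. Let $Q$ be a shortest path in $G_y[U]$ from $a$ to $N(w)$, and let $G_2=G[D\cup\{y,w\}\cup V(Q)]$. This graph is 2-connected, and $w$ and the vertices of $V(Q)\setminus L$ are ears of it. Thus the $(a,y)$-path $Qwy$ is forced in $G_2$. Since $y$ is adjacent to two ears of $G_2$, we have $G_2\ne G$. Take a Hamilton cycle of $G_2$ and replace $Qwy$ by $H$ and the edge $sy$. This gives a Hamilton cycle of $G$, a contradiction.

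So $W=U$. Let $Q$ be a shortest $(a,s)$-path in $G_y[U]$, and let $G_2=G[D\cup\{y\}\cup V(Q)]$. Again $G_2$ is 2-connected and the vertices of $V(Q)\setminus L$ are ears of it, so $Q$ is forced in $G_2$. Since $P\subseteq U\setminus L$ contains a branch vertex of $G$, we have $G_2\neq G$. Replacing $Q$ by $H$ in a Hamilton cycle of $G_2$ gives a contradiction.

\smallskip
$(ii)$ Suppose that $p\in L(a)$ and $q\in L(a')$ lie outside $N[y]$. By $(i)$, there is a $(p,q)$-path in $M-z$, possibly trivial. With $paz_aa'q$ it forms a cycle of $G_y$. This cycle meets the component $\{z_a\}$ of $G-N[y]$ and another one, contrary to Lemma~\ref{legear}.
\end{proof}

\begin{claim}\label{clclique}
If $a$ is paired, then $L(a)\setminus L(a')$ is a clique.
\end{claim}

\begin{proof}
Suppose that $p,q\in L(a)\setminus L(a')$ are nonadjacent. By Claim~\ref{clsingle} or Claim~\ref{clstar}$(i)$, there is an induced $(a',p)$-path $R_p$ in $G-q-L(q)$. Likewise there is an induced $(a',q)$-path $R_q$ in $G-p-L(p)$. Both avoid $a$ and $z_a$. The only possible neighbor of $q$ on $R_p$ is the mate of $q$, and similarly for $p$ on $R_q$.

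If $q$ has a neighbor on $R_p$, put $X=V(R_p)\cup\{q,z_a\}$. The case where $p$ has a neighbor on $R_q$ is symmetric. Otherwise put $X=V(R_p\cup R_q)\cup\{z_a\}$. Then $G[X]$ is connected and $p,q,z_a$ have degree 1 in it, contrary to Lemma~\ref{leleaves}.
\end{proof}

\begin{claim}\label{clcover}
No branch vertex is complete to a pair.
\end{claim}

\begin{proof}
Let $y$ be a branch vertex complete to a pair $\{a,a'\}$. Then $\{z_a\}$ is a component of $G-N[y]$, so $y$ is paired by Claim~\ref{clsingle}. We show that every such $y$ has the following properties:
\begin{itemize}
\item[(A)] $y'$ is adjacent to neither $a$ nor $a'$;
\item[(B)] some branch vertex $d$ is complete to $\{y,y'\}$ and satisfies $L(y')\subseteq N[d]$.
\end{itemize}

By Claims~\ref{clprivate} and~\ref{clclique}, $G-\{a',z_a\}$ has a Hamilton cycle on which the two neighbors of $a$ are adjacent. So $G-\{a,a',z_a\}$ has a Hamilton cycle $C$. It has at least four vertices, namely these two neighbors, $y$ and $z_y$. Hence $y$ has a neighbor $d\in L(y)$ along $C$, and $y'$ has a neighbor $e\in L(y')$ along $C$. The vertex $d$ is adjacent to neither $a$ nor $a'$, since otherwise $az_aa'$ could be inserted between $y$ and $d$.

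Suppose that $dy'\notin E(G)$. Then $d\in L(y)\setminus L(y')$, so $a,a'\in L(y')$ by Claim~\ref{clclique}. Thus $y'$ is also complete to $\{a,a'\}$, and as before $ea\notin E(G)$. Now $a$ is complete to $\{y,y'\}$ while $d,e\notin N[a]$, contrary to Claim~\ref{clstar}$(ii)$.

So $d$ is complete to $\{y,y'\}$, and in particular $d$ is paired. As $a\in L(y)\setminus N[d]$, Claim~\ref{clstar}$(ii)$ gives $L(y')\subseteq N[d]$. This proves (B). Since $a,a'\notin N[d]$, it also proves (A).

By Claim~\ref{clprivate}, there is a vertex $r\in L(y')\setminus L(y)$. Property (A) for $d$ shows that $d'$ is adjacent to neither $y$ nor $y'$. Hence $r\notin\{d,d'\}$, and $r\in L(d)$ by (B). Since $y\in L(d)\setminus L(d')$ and $ry\notin E(G)$, Claim~\ref{clclique} gives $r\in L(d')$.

Thus $r$ is complete to $\{d,d'\}$. So $r$ is paired, and by (A) its mate $r'$ is adjacent to neither $d$ nor $d'$. We have $d'\in L(r)\setminus L(r')$, $y'\in L(r)$ and $y'd'\notin E(G)$. By Claim~\ref{clclique}, $y'\in L(r')$. But then $r'\in L(y')\subseteq N[d]$, a contradiction.
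\end{proof}

By Claims~\ref{clclique} and~\ref{clcover}, $L(a)$ is a clique for every paired vertex $a$. If some $y\in L(a)$ were single, then a Hamilton cycle of $G_y$ would contain an edge from $a$ to $L(a)$. This is impossible, as both ends of such an edge are adjacent to $y$. Since $G$ is connected and has an ear, it follows that every branch vertex is paired.

Let $F$ be the graph on the branch vertices in which each $a$ has neighborhood $L(a)$. By Claim~\ref{clcover}, $L(a)$ contains no pair, so it is a clique of $F$. Hence the components of $F$ are cliques containing no pair. Each has at least three vertices by Claim~\ref{clprivate}.

Form a multigraph whose vertices are these cliques and whose edges are the pairs. It is loopless and has minimum degree at least 3, so its end blocks are neither edges nor cycles. Therefore it has two vertices $K,K'$ joined by three internally disjoint paths. Let $a_i\in K$ and $b_i\in K'$ belong to the first and last pair of the $i$th path. Using only the pairs of this path and their ears, take a shortest $(a_i,b_i)$-path $Q_i$ of length at least 2 in $G$. Then $Q_1,Q_2,Q_3$ induce a prism, a contradiction.

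\begin{case}
$G$ has no ear.
\end{case}

Now $G$ is 3-connected by Claim~\ref{clcut}, and Claim~\ref{clsingle} applies to every vertex.

\begin{claim}\label{cltwocomp}
For some vertex $v$, the graph $G[N(v)]$ has at most two components.
\end{claim}

\begin{proof}
Suppose not. Fix a vertex $x$, and put $S=N(x)$ and $A=G-N[x]$. Every $s\in S$ has two neighbors in $A$ that lie in different components of $G[N(s)]$, because two of these components avoid $x$.

Choose a vertex $d\in A$ with a neighbor in $S$, and a component $K$ of $A-N[d]$, so that $|K|$ is as large as possible. Such a choice exists by the preceding paragraph. Let $T$ be the set of vertices of $A-K$ with a neighbor in $K$. Then $T\subseteq N(d)$, and $T\neq\emptyset$ because $A$ is connected. Let $T^*$ be the set of vertices of $A-K-T$ with a neighbor in $S$. By the choice of $K$, every vertex of $T^*$ is complete to $T$.

Suppose first that every vertex of $S$ has a neighbor in $K$. Take $p\in S\cap N(d)$ and $e\in K\cap N(p)$. Let $R_1$ be a shortest $(d,x)$-path in the connected graph $G-N[e]$, and let $q\in S$ be the neighbor of $x$ on it. Let $R_2$ be a shortest $(e,q)$-path in $G[K\cup\{q\}]$. The graph $G[V(R_1\cup R_2)]$ is connected and avoids $p$, and $x,d,e$ have degree 1 in it. This contradicts Lemma~\ref{leleaves}.

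So some $q\in S$ has no neighbor in $K$. Let $b_1,b_2\in A$ lie in different components of $G[N(q)]$. They are nonadjacent, and none of their common neighbors is adjacent to $q$. Being nonadjacent, they both lie in $T$ or both lie in $T^*$. In the first case, $b_1qb_2$, $b_1db_2$ and a shortest $(b_1,b_2)$-path through $K$ induce a theta. So $b_1,b_2\in T^*$.

Take $t\in T$; then $tq\notin E(G)$. Let $S_K$ be the set of vertices of $S$ with a neighbor in $K$. If some $r\in S_K$ is adjacent to neither $b_1$ nor $b_2$, then $qb_1t$, $qb_2t$ and a shortest $(q,t)$-path in $G[K\cup\{q,x,r,t\}]$ induce a theta. So every vertex of $S_K$ is adjacent to $b_1$ or $b_2$.

For $i=1,2$, the graph $G-N[b_i]$ is connected, contains $K$ and $x$, and avoids $T$. Hence it contains a vertex $r_i\in S_K$, which must be adjacent to $b_{3-i}$. The path $r_2b_1qb_2r_1$ and a shortest $(r_1,r_2)$-path through $K$ form an induced cycle of $G_x$ containing three neighbors of $x$. This contradicts Lemma~\ref{legear}.
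\end{proof}

Now let $x$ be a vertex as in Claim~\ref{cltwocomp}, and again put $S=N(x)$ and $A=G-N[x]$. Since $G_x$ is Hamiltonian and $S$ is independent in it, $|A|\geq|S|\geq3$. If $A$ is 2-connected, put $B=B^\circ=A$. Otherwise let $B$ be an end block of $A$, let $c$ be the cut vertex of $A$ in $B$, and put $B^\circ=B-c$.

\begin{claim}\label{clpair}
No vertex of $B^\circ$ is the only neighbor in $B$ of two distinct vertices of $S$. Moreover, $B$ is 2-connected.
\end{claim}

\begin{proof}
Suppose that $k\in B^\circ$ is the only neighbor in $B$ of both $s_1,s_2\in S$. By Claim~\ref{clsingle}, each $s_i$ has a neighbor in $A-B$. In particular $B\neq A$. Let $R$ be a shortest $(s_1,s_2)$-path with nonempty interior in the connected graph $A-B^\circ$. The neighbors of $k$ on $R$ are $s_1$, $s_2$ and possibly $c$, and $c$ is adjacent to neither $s_1$ nor $s_2$. So $R$ and $x$ form an induced cycle of $G_k$, contrary to Lemma~\ref{legear}.

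If $B$ is not 2-connected, then it is an edge $kc$. By Claim~\ref{clsingle}, $k$ has two neighbors outside $N[c]$. They belong to $S$, and this contradicts the first assertion.
\end{proof}

Since $G$ is 3-connected, for every $u\ne x$ each component of $A-B-u$ has a neighbor in $S\setminus\{u\}$. Consequently $G-B$ is connected and has no cut vertex other than possibly $x$. Also, every component of $G^-=G-B-x$ meets $S$, so $G^-$ has at most two components. By 3-connectivity again, $B^\circ$ has at least two neighbors in $S$, and it has a neighbor in each component of $G^-$.

Choose a shortest path $Q$ in $B^\circ$, possibly a single vertex, whose ends can be joined to two distinct vertices of $S$. If $G^-$ is disconnected, we require these two vertices to lie in different components of $G^-$. By the preceding paragraph,
\[
G_2=G-(B\setminus V(Q))
\]
is 2-connected. As $Q$ is an induced path and $B$ is 2-connected, $G_2\ne G$. So $G_2$ has a Hamilton cycle $C$.

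The path $Q$ is a subpath of $C$. To see this, assume that $Q$ has an edge. If $G^-$ is connected, then by the choice of $Q$ all its vertices are ears of $G_2$. If $G^-$ is disconnected, then by the choice of $Q$ all its edges are cut edges of $G_2-x$, and so they lie on the Hamilton path $C-x$.

Let $s_1,s_2\in S$ be the vertices preceding and following $Q$ on $C$. By Claim~\ref{clpair}, $G[B\cup\{s_1,s_2,x\}]$ is 2-connected. It is a proper subgraph because $|S|\geq3$, and $x$ is an ear of it. Its Hamilton cycle therefore contains an $(s_1,s_2)$-path whose interior is exactly $B$. Substituting this path for $s_1Qs_2$ in $C$, we obtain a Hamilton cycle of $G$, a contradiction.

This completes the proof of Theorem~\ref{thmain}. \hfill$\Box$

\section{Proof of Theorem \ref{threfine}}

Let $G$ be an HC-obstruction which is a prism or a gear. Its only induced basic graph is $G$ itself. No vertex of $G$ is adjacent to three ears, so $G$ is not a theta or a pyramid. Also, the hub of a gear is adjacent to no ear. Hence
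\begin{equation}\label{eqblock}
\text{the hypotheses of Lemma~\ref{letwo} never hold with $y$ adjacent to an ear.}
\end{equation}

$(i)$ By symmetry we consider $Q_1$. Call an internal branch vertex of $Q_1$ \emph{active} if it has a neighbor on $Q_2\cup Q_3$.

Let $x$ be active. The forced paths $Q_1[x,b_1],Q_2,Q_3$ induce a proper 2-connected subgraph, which is Hamiltonian. The argument of Lemma~\ref{lebasic} then shows that $x$ is adjacent to $b_2$ or $b_3$. Similarly $x$ is adjacent to $a_2$ or $a_3$. So $Q_2$, $Q_3$ and $x$ also induce a Hamiltonian graph, and $x$ is complete to $\{a_2,a_3\}$ or to $\{b_2,b_3\}$. Thus $x$ is adjacent to at least three of these four vertices, and hence is complete to $\{a_2,b_3\}$ or to $\{a_3,b_2\}$.

Suppose that three vertices $x_1,x_2,x_3$, in this order on $Q_1$, are complete to $\{a_2,b_3\}$. Then $a_2$ and $Q_1[x_1,x_3]$ form a cycle of $G_{b_3}$. This contradicts \eqref{eqblock} with $x=x_2$ and $y=b_3$. The same holds for $\{a_3,b_2\}$, so at most four vertices are active.

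It remains to show that two successive internal branch vertices $u,v$ of $Q_1$ cannot both be inactive. Suppose they are, with $u$ nearer to $a_1$. Let $G'$ be the connected graph obtained by deleting the interior of $Q_1[u,v]$. A cut vertex $c$ of $G'$ would separate $u$ from $v$, and hence one of them, say $u$, from $(Q_2\cup Q_3)-c$. Then $\{c,v\}$ would be a 2-cut of $G$ with branch vertices in two components, contrary to Lemma~\ref{lecut}.

So $G'$ is 2-connected and has a Hamilton cycle. This cycle contains $Q_1[a_1,u]$, $Q_1[v,b_1]$, $Q_2$ and $Q_3$. It does not use an edge $uv$, since $G$ is not Hamiltonian. As $u$ and $v$ are inactive, it must use $ub_1$ and $va_1$. Then it misses $Q_2$, a contradiction.

\medskip
$(ii)$ The two \emph{sides} of a chord $xy$ are the sets of neighbors of $h$ on the two paths of $Z-\{x,y\}$. Call the chord \emph{long} if both sides are nonempty. For a long chord, \eqref{eqblock} shows that these two paths are not connected to each other in $G_y-x$. Considering connections through $h$ and through a chord, we get:
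\begin{itemize}
\item[(a)] each end of a long chord is complete to one of its sides;
\item[(b)] the four ends of two crossing chords form a clique.
\end{itemize}

Let $xy$ be a chord lying in no full interval. It is long; let $I,J$ be its sides. If $x$ and $y$ were both complete to $I$, then $I\cup\{x,y\}$ would be full by (b), and similarly for $J$. So by (a) we may assume that $x$ is complete to $I$ but not to $J$, and that $y$ is complete to $J$ but not to $I$.

By (b), no vertex $q\in I$ is complete to $J$. Applying (a) to $xq$, we see that $q$ is adjacent to all vertices of $I$ between $x$ and $q$. Hence $I\cup\{x\}$ is full, and likewise so is $J\cup\{y\}$.

Suppose that a chord between these two intervals has an end $p$ that is not an end of its interval, say $p\in I$. Then $py$ is an edge, either directly or by (b). Every other vertex of $I$ is an end of a chord within $I\cup\{x\}$ that crosses $py$. By (b), $y$ is complete to $I$, a contradiction. \hfill$\Box$

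\section{Concluding Remarks}

The additional edges allowed in gears and prisms are needed. For gears this is shown by the split HC-obstructions of \cite{CHQS}. For prisms, take two cliques $\{x,a_1,a_2,a_3\}$ and $\{x,b_1,b_2,b_3\}$ sharing only $x$. Add four ears, with neighborhoods $\{x,a_1\}$, $\{x,b_1\}$, $\{a_2,b_2\}$ and $\{a_3,b_3\}$. The result is a prism on 11 vertices. A proper 2-connected induced subgraph omits one of the four ears, and its Hamilton cycle is easily found according as it contains both, one or neither of the last two ears. So this prism is an HC-obstruction, and it is not of the kind in Theorem~\ref{thCQS}.

We have not determined exactly which of the graphs allowed by Theorem~\ref{threfine} are minimal, nor optimized the number nine. Corollary~\ref{co1} does not depend on this.

Following \cite{NZ}, call an induced subgraph $H$ of an $n$-vertex graph $G$ \emph{$f$-heavy} if, of any two vertices at distance 2 in $H$, at least one has degree at least $n/2$ in $G$. A positive answer to the following question would contain both Theorem~\ref{thmain} and Fan's theorem \cite{Fan}.

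\begin{problem}
Let $G$ be a 2-connected graph in which every induced basic graph is $f$-heavy. Must $G$ be Hamiltonian?
\end{problem}

\end{document}
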